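# Gauge-invariant two-gluon production of the η′ meson in proton-proton collisions at high energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $g^*g^*\to\eta'$ mechanism in the $k_t$-factorization approach, including both the $q\bar q$ and the $gg$ component of the meson. The gauge-invariant vertex is derived in closed form, at leading order and leading twist, for arbitrary distribution amplitudes. Its $gg$ part differs from the transition form factor used so far. It is twice as large when one gluon is nearly real, and it contains a new term that depends on the meson transverse momentum. The factor of two is confirmed by an independent calculation of $gg\to\eta'g$. Where the old form factor gives complete quark-gluon cancellation in the collinear region, the correct rate equals the pure $q\bar q$ rate. We also bound the ratio of the $\eta'$ yield to the gluon yield for all non-negative unintegrated gluon distributions. For the asymptotic distribution amplitude the optimal bound is $\pi\alpha_sf_P^2/p_t^2$, where $f_P$ is the singlet decay constant.

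## I. Introduction

Light mesons with large transverse momentum are usually attributed to parton fragmentation. A flavour-singlet meson can also be formed directly from two gluons. The $\eta'$ is of special interest, because its $gg$ Fock component enters this process at the same order as its $q\bar q$ component.

The $g^*g^*\eta'$ form factor was calculated in [1,2]. Kroll and Passek-Kumerički reanalysed it [3] and fitted the distribution amplitudes (DAs) to data [4]. Mass and power corrections were added in [5,6].

Cisek and Szczurek [7] used such form factors to calculate $\eta'$ spectra in $k_t$-factorization. For three models of the unintegrated gluon distribution (UGDF) their results lie below the PHENIX data. They also found strong destructive interference between the two Fock components, and great sensitivity to the $gg$ one.

For the $gg$ component, however, a form factor is not the quantity that $k_t$-factorization requires. Ordinary Feynman graphs for $g^*g^*\to gg$ do not form a gauge-invariant set. They must be supplemented by the induced vertices of Lipatov's effective action [8]. The resulting two-gluon production vertex is well known [9,10], but to our knowledge it has not been projected on the $\eta'$.

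Collinear calculations are free of this problem. Direct production at large $p_t$ and mesons with a two-gluon component were studied long ago [11,12]. Harland-Lang, Khoze, Ryskin and Stirling [13] treated $gg\to\eta'\eta'$ with both components, using Parke-Taylor amplitudes. We use their method as a check and claim no priority for the collinear formulas.

Below we derive the off-shell vertex, Eq. (2.12). From it we obtain bounds on the cross section that need no model of the UGDF, Eqs. (3.5), (3.7) and (3.8).

## II. Outline of the formalism

Let $n_1,n_2$ be light-like vectors along the beams, with $n_1\cdot n_2=1$. The gluon momenta are $q_1=an_1+q_{1\perp}$ and $q_2=bn_2+q_{2\perp}$, and the meson has momentum $p=q_1+q_2$. We consider $p_t\gg m_{\eta'}$ and set $p^2=0$, so that $2ab=p_t^2$. With $Q_i^2=q_{it}^2$ we define

$$\bar Q^2=\frac{Q_1^2+Q_2^2}{2},\qquad \omega=\frac{Q_1^2-Q_2^2}{Q_1^2+Q_2^2},\qquad \rho=\sqrt{1-\omega^2}.$$

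Let $\theta\in[0,\pi]$ be the angle between $\vec q_{1t}$ and $\vec q_{2t}$, and let $c=\cos\theta$. Then

$$p_t^2=2\bar Q^2(1+\rho c).\tag{2.1}$$

Hence $\bar Q^2\ge p_t^2/4$, and the vertex is hard everywhere in the integration region.

As in [7], we assume leading-order $k_t$-factorization. For a particle $h$,

$$\frac{d\sigma_h}{dy\,d^2p_t}={\cal N}\int d^2q_{1t}d^2q_{2t}\,\delta^2(\vec q_{1t}+\vec q_{2t}-\vec p_t)\,{\cal F}_g(x_1,Q_1^2){\cal F}_g(x_2,Q_2^2)\,\frac{\sum|{\cal A}_h|^2}{Q_1^2Q_2^2}.\tag{2.2}$$

Here ${\cal A}_h$ is the amplitude for Reggeized gluons with polarizations $n_1,n_2$ and colours $A,B$. The factor ${\cal N}$ and the fractions $x_{1,2}$ are the same for all massless $h$. For a produced gluon (the Lipatov vertex) and for the $\eta'$ we have

$$\sum|{\cal A}_g|^2=4g^2N_c(N_c^2-1)\frac{Q_1^2Q_2^2}{p_t^2},\qquad {\cal A}_{\eta'}=\delta^{AB}S\,F,\qquad S=\vec q_{1t}\times\vec q_{2t}.\tag{2.3}$$

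The second equation defines $F$ up to an overall phase.

The constituents of the meson have momenta $k=xp$ and $k'=\bar xp$, where $\bar x=1-x$. We write $\xi=1-2x$. In the conventions of [3], the $q\bar q$ pair of each flavour and the gluon pair are replaced by

$$\frac{f_P\,\Phi_q(x)}{4N_c\sqrt{n_f}}\,\delta_{ij}\,\gamma_5\slashed p,\qquad \frac{if_P}{8N_c\sqrt{n_f}}\,\frac{\Phi_g(x)}{x\bar x}\,\delta^{CD}\epsilon_\perp^{\mu\nu},\tag{2.4}$$

and one integrates over $x$. Here $n_f=3$. The DA $\Phi_q$ is symmetric, normalized to one, and vanishes like $x\bar x$ at the end points. The DA $\Phi_g$ is antisymmetric and vanishes like $x^2\bar x^2$. The flavour-octet component cancels in the sum over flavours. The coupling and the DAs are taken at one scale $\mu\sim p_t$.

The form factor of [3], used in [7], is

$$F_{\rm old}=\frac{4\pi\alpha_sf_P\sqrt{n_f}}{N_c\bar Q^2}\int_0^1\frac{dx}{1-\omega^2\xi^2}\left\{\Phi_q+\frac{N_c}{2n_f}\frac{\xi\,\Phi_g}{x\bar x}\right\}.\tag{2.5}$$

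### A. Colour-singlet gluon pair

We start from the Reggeon-Reggeon-gluon-gluon vertex, Eq. (43) of [10], and contract the colours of the produced gluons with $\delta^{CD}$. The $s$-channel graph is proportional to $f^{CDE}$ and drops out. In our normalization the rest is $g^2N_c\delta^{AB}T$, where

$$T=\frac{J_1(k,\varepsilon)\cdot J_2(k',\varepsilon')}{(q_1-k)^2}+\frac{J_1(k',\varepsilon')\cdot J_2(k,\varepsilon)}{(q_1-k')^2}+C,\tag{2.6}$$

$$J_i(k,\varepsilon)=(n_i\cdot\varepsilon)(q_i+k)-2(n_i\cdot k)\,\varepsilon-2(\varepsilon\cdot q_i)\,n_i+q_i^2\,\frac{n_i\cdot\varepsilon}{n_i\cdot k}\,n_i,\tag{2.7}$$

$$C=2\varepsilon\cdot\varepsilon'-(n_1\cdot\varepsilon)(n_2\cdot\varepsilon')-(n_2\cdot\varepsilon)(n_1\cdot\varepsilon')-\sum_{i=1}^2q_i^2\,\frac{(n_i\cdot\varepsilon)(n_i\cdot\varepsilon')}{(n_i\cdot k)(n_i\cdot k')}.\tag{2.8}$$

The terms proportional to $q_i^2=-Q_i^2$ are the induced vertices.

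Gauge invariance can be checked directly. Equation (2.7) gives

$$(q_i-k)\cdot J_i(k,\varepsilon)=0,\qquad J_i(k,k)=(n_i\cdot k)(q_i-k)+(q_i-k)^2n_i.$$

Under $\varepsilon\to k$, the first two terms of (2.6) therefore become

$$n_1\cdot J_2(k',\varepsilon')+n_2\cdot J_1(k',\varepsilon')=(n_1\cdot k)(n_2\cdot\varepsilon')+(n_2\cdot k)(n_1\cdot\varepsilon')-2k\cdot\varepsilon'+\sum_iq_i^2\frac{n_i\cdot\varepsilon'}{n_i\cdot k'}.$$

This cancels $C$ exactly. The projection (2.4) of $T$ is thus independent of the light-cone vector used to define $\epsilon_\perp^{\mu\nu}$.

### B. The $g^*g^*\to\eta'$ vertex

We choose the gauge $n_1\cdot\varepsilon=n_1\cdot\varepsilon'=0$. Then $\varepsilon=e_\perp+n_1(\vec e\cdot\vec p_t)/b$, and similarly for $\varepsilon'$. Put $u=\vec e\cdot\vec q_{1t}$ and $w=\vec e\cdot\vec p_t$, with primes for $\vec e\,'$. The currents are

$$J_1(k,\varepsilon)=-2xb\,\varepsilon+2u\,n_1,$$

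$$J_2(k',\varepsilon')=\frac{w'}{b}(q_2+\bar xp)-2\bar xa\,\varepsilon'-2u'n_2-\frac{Q_2^2w'}{\bar xab}\,n_2.$$

The pseudoscalar projection $e^ie'^j\to\epsilon^{ij}$ sends $uw'\to S$ and $u'w\to-S$. It removes every term symmetric in the two polarizations, in particular $C$. We find

$$\varepsilon\cdot J_2\to\frac{3S}{b},\qquad u\,(n_1\cdot J_2)\to S\left(1+\bar x-\frac{2Q_2^2}{\bar xp_t^2}\right),$$

and hence

$$J_1\cdot J_2\to4S\left(\xi-\frac{Q_2^2}{\bar xp_t^2}\right).\tag{2.9}$$

The propagators are $(q_1-k)^2=-D$ and $(q_1-k')^2=-D'$, with

$$D=\bar xQ_1^2+xQ_2^2=\bar Q^2(1+\omega\xi),\qquad D'=\bar Q^2(1-\omega\xi).\tag{2.10}$$

The second term of (2.6) follows from the first by $x\leftrightarrow\bar x$ and $S\to-S$. Since $\bar xD-xD'=\xi Q_1^2$, their sum is

$$T\to-\frac{4S\xi}{DD'}\left[Q_1^2+Q_2^2+\frac{Q_1^2Q_2^2}{x\bar x\,p_t^2}\right].\tag{2.11}$$

This is symmetric in the two virtualities, although the gauge treats the beams differently.

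For a colour-singlet $q\bar q$ pair only the two QED-like graphs survive. Each has colour factor $\delta^{AB}/2$ and a Dirac trace of modulus $4|S|$, and the denominators are $D$ and $D'$. They give the first term of (2.5) unchanged. Combining this with (2.4) and (2.11), we obtain the main result:

$$\boxed{F=\frac{4\pi\alpha_sf_P\sqrt{n_f}}{N_c\bar Q^2}\int_0^1\frac{dx}{1-\omega^2\xi^2}\left\{\Phi_q+\frac{N_c}{n_f}\frac{\xi\,\Phi_g}{x\bar x}\left[1+\frac{Q_1^2Q_2^2}{x\bar x\,(Q_1^2+Q_2^2)\,p_t^2}\right]\right\}}\tag{2.12}$$

The relative sign of the two components depends on the sign convention for $\Phi_g$. We fix it by recovering (2.5) from the same expression (2.6).

To do so, drop the induced vertices and take $\varepsilon,\varepsilon'$ orthogonal to both $q_1$ and $q_2$. This shifts $\varepsilon$ by $-up/(\omega\bar Q^2)$, and likewise $\varepsilon'$. The only non-symmetric term of $J_1\cdot J_2$ is then $(n_1\cdot\varepsilon)(n_2\cdot\varepsilon')\,(q_1+k)\cdot(q_2+k')$, in which

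$$(n_1\cdot\varepsilon)(n_2\cdot\varepsilon')\to-\frac{S}{\omega\bar Q^2},\qquad (q_1+k)\cdot(q_2+k')=\bar Q^2(1-\omega\xi).$$

This gives $T\to-4S\xi\bar Q^2/(DD')$, which is the gluon term of (2.5). It has the same sign as (2.11) and is half of its $p_t$-independent part. Thus (2.12) holds in the conventions of [3,4], and (2.5) is the contribution of a subset of graphs in one particular gauge.

### C. Amplitude for $gg\to\eta'g$

The factor of two can be tested without Reggeized gluons. Define

$$w_q=\frac{\Phi_q}{4x\bar x},\qquad w_g=\frac{N_c}{n_f}\frac{\xi\,\Phi_g}{4x^2\bar x^2},\qquad I_{q,g}=\int_0^1dx\,w_{q,g},\qquad I=I_q+I_g.\tag{2.13}$$

Attach three on-shell gluons $1,2,3$ to a singlet pair whose partons are in the colour representation $r$. Take all momenta outgoing, and let $j$ be the one gluon among the three with negative helicity. The amplitude is [14,15]

$$(\sqrt2g)^3\sum_{\sigma\in S_3}\frac{{\rm Tr}_r(T^{\sigma_1}T^{\sigma_2}T^{\sigma_3})\;\chi}{\langle k\sigma_1\rangle\langle\sigma_1\sigma_2\rangle\langle\sigma_2\sigma_3\rangle\langle\sigma_3k'\rangle\langle k'k\rangle}.\tag{2.14}$$

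For the two helicity assignments of the pair, $\chi=\langle jk\rangle^4$ or $\langle jk'\rangle^4$ for gluons, and $\chi=\langle jk\rangle^3\langle jk'\rangle$ or $\langle jk\rangle\langle jk'\rangle^3$ for quarks.

The pole in $\langle k'k\rangle$ cancels in the cyclic sum. To see this, scale the spinors so that $\langle ij\rangle=z_i-z_j$, and write $z_3-z_1=(z_3-z_{k'})+(z_k-z_1)+(z_{k'}-z_k)$. With $y_i=1/(z_p-z_i)$, the sum below tends to $\sum_iy_i^2-\sum_{i<l}y_iy_l$ in the collinear limit. Restoring the scales,

$$\sum_{\rm cyc}\frac{\langle31\rangle}{\langle k1\rangle\langle3k'\rangle\langle k'k\rangle}\to\frac{W}{x\bar x},\qquad W=\frac{\tau_{12}^2+\tau_{23}^2+\tau_{31}^2}{2},\qquad \tau_{il}=\frac{\langle il\rangle}{\langle ip\rangle\langle pl\rangle}.\tag{2.15}$$

The remaining factor $1/(\langle12\rangle\langle23\rangle\langle31\rangle)$ changes sign when the ordering is reversed. Only the colour structure $iT_rf^{123}$ survives, with $T_r=1/2$ for quarks and $T_r=N_c$ for gluons.

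The projectors (2.4) turn $\chi$ into $\langle jp\rangle^4$ multiplied by $x+\bar x=1$ for quarks and by $\bar x^2-x^2=\xi$ for gluons. The two components therefore have the same kinematic factor, so their constant relative sign is that of (2.12). Up to a phase,

$${\cal M}=(\sqrt2g)^3f^{123}\,\frac{f_P\sqrt{n_f}}{2N_c}\,I\;\frac{\langle jp\rangle^4\,W}{\langle12\rangle\langle23\rangle\langle31\rangle}.\tag{2.16}$$

The gluon DA enters with the weight $N_c/n_f$ of (2.12), rather than the weight $N_c/2n_f$ of (2.5). Up to the sign of $\Phi_g$, the same weight can be read from the $gg\to\eta'\eta'$ amplitudes of [13].

The three $\tau_{il}$ add up to zero, and their moduli are $\hat s,|\hat t|,|\hat u|$ divided by $\sqrt{\hat s\hat t\hat u}$. They form a degenerate triangle, so $|W|=\Sigma/(2\hat s\hat t\hat u)$, where $\Sigma=\hat s^2+\hat t^2+\hat u^2$. Summing over colours, over $j$ and over the parity conjugates gives

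$$\sum|{\cal M}|^2=\frac{g^6(N_c^2-1)n_ff_P^2I^2}{2N_c}\frac{\Sigma^4}{(\hat s\hat t\hat u)^3}.$$

For $gg\to gg$ the corresponding sum is $2g^4N_c^2(N_c^2-1)\Sigma^3/(\hat s\hat t\hat u)^2$. Therefore

$$\frac{d\hat\sigma(gg\to\eta'g)}{d\hat\sigma(gg\to gg)}=\frac{KI^2}{2}\left(\frac1{p_t^2}-\frac1{\hat s}\right),\qquad K=\frac{4\pi\alpha_sn_ff_P^2}{N_c^3}.\tag{2.17}$$

## III. Results

### A. $\phi$ production

The correction found here does not affect the $\phi$ calculation of [7]. Charge conjugation forbids a two-gluon component of the $\phi$. It also selects the colour structure $d^{ABC}$ in $g^*g^*\to\phi g$, to which induced vertices do not contribute. We have no new result for this channel.

### B. The $g^*g^*\to\eta'$ vertex

The last term of (2.12) describes one gluon radiated by the colour source and the other by the exchanged gluon. Because of it, $F$ depends on $p_t^2$ as well as on the two virtualities.

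This dependence is absent only if $\Phi_g=0$. Indeed, at fixed $Q_1,Q_2$ the coefficient of $1/p_t^2$ is proportional to $\int dx\,w_g/(1-\omega^2\xi^2)$. Its Taylor series in $\omega^2$ contains all even moments of the even function $w_g$, and so determines $w_g$. The vertex therefore separates the two DAs. In (2.5), by contrast, any $\Phi_g$ can be absorbed into a redefinition of $\Phi_q$.

It is convenient to use the dimensionless vertex

$$V=\frac{N_c\bar Q^2}{4\pi\alpha_sf_P\sqrt{n_f}}\,(1+\rho c)\sin\theta\;F.$$

Let $h=(1-\xi^2)/(1-\omega^2\xi^2)$, so that $0\le h\le1$. Using (2.1) and the identity $\rho^2/(1-\omega^2\xi^2)=1-\omega^2h$, we find

$$V=\sin\theta\int_0^1dx\,\Big\{w_q\,(1+\rho c)\,h+w_g\,\big[1+\rho(\rho+c)\,h\big]\Big\}.\tag{3.1}$$

The new term is thus controlled by the same end-point integral as the collinear amplitude.

For the usual truncation $\Phi_q=6x\bar x\,[1+a_qC_2^{3/2}(2x-1)]$ and $\Phi_g=a_gx^2\bar x^2C_1^{5/2}(2x-1)$, we have $I_q=\frac32(1+a_q)$ and $I_g=-5N_ca_g/(12n_f)$. Then

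$$V=\sin\theta\,\Big\{\tfrac32(1+\rho c)\big[H_0+\tfrac32a_q(5H_1-H_0)\big]+I_g\big[1+3\rho(\rho+c)H_1\big]\Big\},\tag{3.2}$$

where

$$H_m=\int_0^1d\xi\,\xi^{2m}h=\sum_{l\ge0}\frac{2\,\omega^{2l}}{(2l+2m+1)(2l+2m+3)}.\tag{3.3}$$

In closed form, $H_0=(1-\rho^2\,{\rm artanh}\,\omega/\omega)/\omega^2$ and $H_1=(H_0-\frac23)/\omega^2$.

The $gg$ term is twice the old one for $Q_2\to0$. For $Q_1=Q_2$ and $\theta=\pi/2$ it is seven times the old one.

### C. $\eta'$ production

Let $R$ be the ratio of the $\eta'$ yield to the gluon yield at the same $y$ and $p_t$. Equations (2.1)–(2.3) give

$$R=\frac{K}{p_t^2}\,\langle V^2\rangle,\tag{3.4}$$

where the average is taken with the weight ${\cal F}_g{\cal F}_g\,\delta^2(\vec q_{1t}+\vec q_{2t}-\vec p_t)$.

In the collinear region $\rho\to0$ we have $V=I\sin\theta$, and averaging over the azimuth gives $R=KI^2/(2p_t^2)$. This is exactly the high-energy limit of (2.17), including the normalization.

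Now let the UGDFs be non-negative, with a finite gluon yield. The weight in (3.4) is then a probability measure, so $R\le K\sup V^2/p_t^2$. This cannot be improved without further information on the UGDFs. Two distributions concentrated on suitable rings $|\vec q_{it}|={\rm const}$ select any given $(\rho,\theta)$.

The kernels in (3.1) satisfy

$$0\le(1+\rho c)h\le1+|c|,\qquad \tfrac34\le1+\rho(\rho+c)h\le2+|c|.$$

The function $\sin\theta\,(1+c)$ is largest at $c=1/2$, and $\sin\theta\,(2+c)$ is largest at $c=(\sqrt3-1)/2$. For arbitrary DAs we therefore obtain

$$R\le\frac{K}{p_t^2}\left[\frac{3\sqrt3}{4}\int_0^1dx\,|w_q|+\frac{\sqrt{9+6\sqrt3}}{2}\int_0^1dx\,|w_g|\right]^2.\tag{3.5}$$

Neither constant can be lowered. Each is approached at $\rho=1$ when the corresponding weight is concentrated near $x=1/2$.

For the truncated DAs a stronger bound follows from two inequalities:

$$\sin\theta\,(1+\rho c)H_0\le1,\qquad \sin\theta\,\big[1+3\rho(\rho+c)H_1\big]\le\frac{3\sqrt{15}}{8}.\tag{3.6}$$

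For the first, the Cauchy-Schwarz inequality gives $\sin\theta\,(1+\rho c)\le\sqrt{1+\rho^2}$. Jensen's inequality with the weight $3\xi^2$ gives

$$H_0=1-\rho^2\int_0^1\frac{\xi^2\,d\xi}{1-\omega^2\xi^2}\le\frac{6+4\rho^2}{6+9\rho^2}.$$

The product of these two bounds is at most one, because

$$(6+9\rho^2)^2-(1+\rho^2)(6+4\rho^2)^2=24\rho^2+17\rho^4-16\rho^6\ge0.$$

For the second, compare the series of $\frac{15}{2}H_1$ and of $1/\rho$ in powers of $\omega^2$. Both start with 1. The ratios of successive coefficients are $(2l+3)/(2l+7)$ and $(2l+1)/(2l+2)$ respectively, and the former is smaller. Hence $\rho H_1\le2/15$. The left side of the second inequality is then at most $\sin\theta\,(7+2|c|)/5$, whose maximum is $3\sqrt{15}/8$, at $|c|=1/4$.

The fits of [4] have $-1/6\le a_q\le0$ and $a_g\ge0$. In this range $w_q\ge0\ge w_g$, so the two terms of (3.2) have opposite signs. Moreover $5H_1\ge H_0$ term by term in (3.3), so the quark term is no larger than at $a_q=0$. It follows that

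$$R\le\frac{K}{p_t^2}\,\max\left\{\frac94,\ \frac{135}{64}\,I_g^2\right\}.\tag{3.7}$$

For the asymptotic DA, $a_q=a_g=0$, and for $N_c=n_f=3$, this reads

$$\boxed{\frac{d\sigma_{\eta'}}{dy\,d^2p_t}\le\frac{\pi\alpha_sf_P^2}{p_t^2}\,\frac{d\sigma_g}{dy\,d^2p_t}}\tag{3.8}$$

The constant is optimal, being approached for $\rho\to0$ and $\theta=\pi/2$. It is only twice the collinear value.

We now return to the interference. In the collinear region the old form factor gives the amplitude $I_q+I_g/2$, whereas the correct one is $I=I_q+I_g$. If the former vanishes, then $I=-I_q$. A complete cancellation found with (2.5) thus corresponds to exactly the rate of the $q\bar q$ component alone.

As an illustration we take the default fit of [4], $a_q=-0.12$ and $a_g=19$ at 1 GeV. Leading-order evolution with three flavours and the anomalous dimensions of [4] gives

$$a_q=0.085L^{0.595}-0.205L^{1.244},\qquad a_g=0.27L^{0.595}+18.7L^{1.244},$$

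where $L=\alpha_s(\mu)/\alpha_s(1\,{\rm GeV})$. The following values correspond roughly to $\mu=2$–$6$ GeV.

| $L$ | $I_q$ | $I_g$ | old amplitude $I_q+I_g/2$ | correct amplitude $I$ |
|---|---|---|---|---|
| 0.6 | 1.43 | −4.2 | −0.7 | −2.8 |
| 0.5 | 1.45 | −3.4 | −0.2 | −1.9 |
| 0.4 | 1.48 | −2.6 | 0.2 | −1.1 |

In each row the collinear rate increases by more than a factor of 15. This number depends strongly on $a_g$, which is poorly known. For smaller $a_g$ it can be the correct amplitude that is close to zero.

With $f_P=0.151$ GeV [3] one has $K=0.032\,\alpha_s$ GeV$^2$. For the same fit and $0.3\le L\le0.5$, Eq. (3.7) gives $R\le0.77\,\alpha_s\,{\rm GeV}^2/p_t^2$. At $p_t=10$ GeV this is below 0.2% for every non-negative UGDF.

Finally, we compare with gluon fragmentation. Write $\sigma_g(p_t)$ for the invariant gluon spectrum. At leading order the fragmentation yield is $\int dz\,z^{-2}D_g^{\eta'}(z)\,\sigma_g(p_t/z)$, with $D_g^{\eta'}\ge0$. Suppose that the spectrum falls no faster than a power $n$ over some range, $\sigma_g(p_t/z)\ge z^n\sigma_g(p_t)$ for $z_0\le z\le1$. Then

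$$\frac{d\sigma_{\rm fusion}}{d\sigma_{\rm frag}}\le\frac{K\sup V^2}{p_t^2\int_{z_0}^1dz\,z^{n-2}D_g^{\eta'}(z)}.\tag{3.9}$$

Under this condition, no choice of UGDF can make fusion dominant once the right side is below one.

## IV. Conclusions

We have derived the gauge-invariant vertex for $\eta'$ production by two off-shell gluons, Eq. (2.12). Its $q\bar q$ part agrees with earlier work. Its $gg$ part has twice the weight used before and contains an additional term proportional to $Q_1^2Q_2^2/p_t^2$.

The doubled weight has been confirmed by the on-shell $gg\to\eta'g$ amplitude. The additional term vanishes in that limit. It is checked by the Ward identity of the underlying amplitude and by the symmetry of the result between the two beams.

The curves of [7] that involve the $gg$ component, and in particular the interference seen there, have to be recalculated with (2.12). The pure $q\bar q$ curves are unaffected. The comparison of selected UGDFs is replaced by bounds valid for all non-negative UGDFs, with optimal constants in (3.5) and (3.8).

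Our results hold at leading order and leading twist, for $p_t\gg m_{\eta'}$. They do not include direct production from initial quarks, and we have made no numerical comparison with data. Deciding whether fusion is small at the few GeV probed by PHENIX requires, in (3.9), a better knowledge of $\Phi_g$ and of the $\eta'$ fragmentation function.
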